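\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\lcs}{{\rm lcs}}

\begin{document}

\title{Approximating the largest common subgraph\\ of two forests: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\lcs(F_1,F_2)$ be the largest number of edges of a graph
that is isomorphic both to a subgraph of $F_1$ and to a subgraph of $F_2$.
Rautenbach and Werner proved that, for every fixed $\epsilon\in(0,1)$
and for forests $F_1$ and $F_2$ of order at most $n$,
a common subgraph with at least $\lcs(F_1,F_2)-\epsilon n$ edges
can be computed in polynomial time.
We give a short and self-contained proof of their theorem.
After cutting the forests into starlike trees,
we scan these trees from small to large
and record which components of the common subgraph
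have so far been placed in only one of the two forests.
A single rounding step shows that, for some nearly optimal solution,
this record never involves more than a bounded number of isomorphism classes.
The algorithm is then one longest path computation in an acyclic digraph.
\end{abstract}

\section{Introduction}

All graphs in this note are finite and simple.
We write $n(G)$ for the order and $m(G)$ for the size of a graph $G$,
and we use the abbreviations $[k]=\{1,\ldots,k\}$ and $[k]_0=\{0,\ldots,k\}$.
If each of two graphs $G_1$ and $G_2$ contains a copy of a graph $H$,
not necessarily an induced one, then $H$ is a {\it common subgraph} of $G_1$ and $G_2$.
The maximum of $m(H)$ over all such $H$ is denoted by $\lcs(G_1,G_2)$.
We are concerned with the following problem,
whose decision version is [GT49] in the book of Garey and Johnson \cite{gajo}.

\medskip

\noindent {\sc Largest Common Subgraph}\\
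\begin{tabular}{ll}
Instance: & Graphs $G_1$ and $G_2$.\\
Task: & Find a common subgraph of $G_1$ and $G_2$ of size $\lcs(G_1,G_2)$.
\end{tabular}

\medskip

Grohe, Rattan, and Woeginger \cite{grrawo} showed
that this problem is NP-hard already for two trees.
The hardness comes from allowing disconnected common subgraphs,
since a largest common subtree of two trees can be found efficiently,
see for instance \cite{drkrmu}.
Limmer and Kriege \cite{likr} discuss these results
and their connection to the graph edit distance.

Approximation algorithms for forests were studied by Rautenbach and Werner \cite{rawe}.
Besides a $4$-approximation algorithm, they obtained the following main result,
which gives a polynomial time approximation scheme
on every class of instances where $\lcs(F_1,F_2)$ is at least a fixed positive fraction of $n$.

\begin{theorem}[Rautenbach and Werner {\cite[Theorem 2]{rawe}}]\label{theorem1}
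Let $\epsilon\in(0,1)$.
There are an integer $k$ and an algorithm with running time $O(n^k)$ that,
given forests $F_1$ and $F_2$ of order at most $n$,
returns a common subgraph $F$ of $F_1$ and $F_2$ satisfying
$$m(F)\geq \lcs(F_1,F_2)-\epsilon n.$$
\end{theorem}

The proof in \cite{rawe} first cuts the two forests into starlike rooted trees,
and rounds their root degrees and their numbers of branches
until only $O(\log n)$ different trees remain.
It then restricts the solutions so that large roots are paired only if their degrees are comparable,
quantizes the ways of overlaying two paired trees,
quantizes how often each overlay is used,
and completes each resulting option by dynamic programming.

Our purpose is to give a simpler proof, in which only the cutting and a dynamic program
are left in the algorithm.
We scan the starlike trees of {\it both} forests in one list, sorted by their orders,
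and choose a subforest of each.
The state of the scan says, for every isomorphism class of trees,
how many more components from this class have been chosen in $F_1$ than in $F_2$.
We simply discard all states with more than a constant number of non-zero entries,
which leaves polynomially many.
To see that little is lost, we round an optimal solution once,
using powers of $2$ as step sizes.
This rounding belongs to the analysis only,
and it replaces all the roundings, restrictions, and quantizations listed above.

Several ingredients are not ours.
Lemma \ref{lemma1} is one of the cleaning steps in \cite[Lemma 5]{rawe};
a similar decomposition, and the description of its pieces by numbers of branches,
was used earlier by Kusumoto and Yoshida \cite{kuyo} for testing forest isomorphism.
The idea of rounding these numbers is taken from \cite{rawe},
and so is dynamic programming over component counts,
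which is applied there to forests with components of bounded order.
Scanning objects by size while the rounding gets coarser
is familiar from the approximation schemes for scheduling on related machines
of Hochbaum and Shmoys \cite{hosh} and of Epstein and Sgall \cite{epsg}.
What we add is the observation that the {\it difference} of the two component counts
can be kept sparse throughout the scan.

The next section contains the complete proof.
The only result we use without proof is that isomorphism of (rooted) trees
can be decided in polynomial time \cite{ahhoul}.

\section{Proof of Theorem \ref{theorem1}}

Throughout this section, $\Delta$ is a fixed positive integer,
and $T_1,\ldots,T_p$ are the rooted trees of order at most $\Delta$, up to isomorphism.
The degrees of the polynomials in our running times depend only on $\Delta$.

The {\it branches} of a tree $K$ with root $r$ are the components of $K-r$,
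each rooted at its neighbor of $r$.
We call $K$ a {\it bush} if all its branches have order at most $\Delta$.
For $i\in[p]$, the $i$-th {\it multiplicity} of a bush
is the number of its branches that are isomorphic to $T_i$ as rooted trees.
Three properties are immediate from the definition.
\begin{enumerate}[(i)]
\item A bush is determined up to isomorphism by its $p$ multiplicities.
\item In a bush, only the root can have degree more than $\Delta$.
\item A subtree of a bush, rooted at its vertex closest to the root, is again a bush.
\end{enumerate}

We begin by cutting a forest into bushes.

\begin{lemma}\label{lemma1}
Given a forest of order $n$, one can in polynomial time
delete at most $n/\Delta$ edges and choose roots
such that every component becomes a bush.
\end{lemma}
\begin{proof}
Root every component arbitrarily.
As long as some non-root vertex has at least $\Delta$ descendants other than itself,
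choose such a vertex $u$ of maximum depth,
delete the edge to its parent, and make $u$ a root.
By the choice of $u$, the new component is a bush, so it is never cut again.
As it has more than $\Delta$ vertices, there are at most $n/\Delta$ deletions.
When the process stops, all branches have order at most $\Delta$.
\end{proof}

For the next two lemmas, let $F_1$ and $F_2$ be disjoint forests of order $n$
whose components are bushes.
Let $K_1,\ldots,K_\ell$ be the components of $F_1\cup F_2$,
numbered such that their orders $n_j=n(K_j)$ satisfy
$$n_1\leq n_2\leq\cdots\leq n_\ell.$$
Let $\sigma_j=1$ if $K_j$ lies in $F_1$, and let $\sigma_j=-1$ if $K_j$ lies in $F_2$.

Let ${\cal S}$ be the set of isomorphism classes of unrooted trees
that arise from bushes of order at most $n$ by forgetting the root.
By (i), we have $|{\cal S}|\leq n^p$.
For a subforest $H$ of some $K_j$,
let $t(H)\in\mathbb{Z}^{\cal S}$ count the components of $H$ in each class;
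by (iii), every component is counted.
If $H_j$ is a spanning subforest of $K_j$ for every $j\in[\ell]$,
then the {\it balances} of the sequence $(H_1,\ldots,H_\ell)$ are the vectors
$$z_j=\sum_{i=1}^j\sigma_i\,t(H_i)\qquad\mbox{for $j\in[\ell]_0$.}$$
The sequence is a {\it solution} if $z_\ell=0$.
This says precisely that the union of the $H_j$ lying in $F_1$
is isomorphic to the union of the $H_j$ lying in $F_2$.
Hence, a solution yields a common subgraph with $\frac{1}{2}\sum_j m(H_j)$ edges,
and we call this number its {\it size}.
A solution is {\it sparse} if each of its balances has at most
$$c=(\Delta+1)^p+(2p\Delta)^p$$
non-zero entries. Note that $c$ does not depend on $n$.

The following lemma is the heart of the proof.

\begin{lemma}\label{lemma2}
Some sparse solution has size at least $\lcs(F_1,F_2)-2n/\Delta$.
\end{lemma}
\begin{proof}
For a positive integer $x$, let $g(x)$ be the largest of the numbers $1,2,4,8,\ldots$
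that is at most $1+\frac{x}{p\Delta}$. Then
\begin{equation}\label{e1}
g(x)-1\leq \frac{x}{p\Delta}<2g(x),
\qquad\mbox{and}\qquad
\mbox{$g(x)$ divides $g(y)$ whenever $x\leq y$.}
\end{equation}

Let $G$ be a common subgraph of size $\lcs(F_1,F_2)$.
After adding isolated vertices, $G$ has order $n$.
Fix an embedding of $G$ in $F_1$ and an embedding of $G$ in $F_2$.
For a subtree $C$ of $G$, let $a(C)<b(C)$ be the indices
of the two bushes $K_j$ that contain the two copies of $C$.
Applying (iii) to the copy in $K_{a(C)}$,
we root every component $C$ of $G$ such that it is a bush.
Call $C$ {\it heavy} if its root has degree more than $\Delta$ in $C$.
By (ii), the root of a heavy component $C$ is mapped to the root of $K_{b(C)}$.
Therefore, distinct heavy components $C$ have distinct indices $b(C)$.

In every heavy component $C$, round each of the $p$ multiplicities
down to the nearest multiple of $g(n_{b(C)})$
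by detaching branches, that is, by deleting their edges to the root.
We call the remaining bush {\it rounded}.
By (\ref{e1}), at most $p\,(g(n_{b(C)})-1)\leq n_{b(C)}/\Delta$ edges of $C$ are deleted.
Since the indices $b(C)$ are distinct and $n_1+\cdots+n_\ell=2n$,
the resulting forest $G'$ satisfies
$$m(G')\geq \lcs(F_1,F_2)-\frac{2n}{\Delta}.$$
The two copies of $G'$, restricted to $K_1,\ldots,K_\ell$,
form a solution of size $m(G')$.

To show that this solution is sparse, let $j\in[\ell]$.
The two copies of a component $C$ of $G'$ are counted with opposite signs,
so $C$ contributes to $z_j$ only if
$$a(C)\leq j<b(C).$$
It suffices to show that these components belong to at most $c$ isomorphism classes.
\begin{itemize}
\item If $C$ is not rounded, then it is a detached branch or a non-heavy component of $G$.
In both cases, it is a bush whose root has degree at most $\Delta$,
so its multiplicities lie in $[\Delta]_0$.
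By (i), there are at most $(\Delta+1)^p$ such classes.
\item If $C$ is rounded, then its multiplicities are divisible by $g(n_{b(C)})$,
and hence by $g(n_j)$, because $n_j\leq n_{b(C)}$.
Since $C$ has a copy in $K_{a(C)}$, they are also less than
$n_{a(C)}\leq n_j<2p\Delta\, g(n_j)$.
Thus, they lie in the set $\{s\,g(n_j):s\in[2p\Delta-1]_0\}$, which depends only on $j$.
By (i), there are at most $(2p\Delta)^p$ such classes.\qedhere
\end{itemize}
\end{proof}

Optimizing over sparse solutions is a longest path problem.

\begin{lemma}\label{lemma3}
A sparse solution of maximum size can be found in polynomial time.
\end{lemma}
\begin{proof}
A spanning subforest of $K_j$ is specified by choosing, for every branch,
a subset of the at most $\Delta$ edges that lie in the branch or join it to the root.
Isomorphic branches are interchangeable.
So, up to isomorphism, it only matters how many of the copies of each $T_i$
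receive each of the at most $2^\Delta$ possible subsets.
Running through all values of these at most $p2^\Delta$ numbers, each less than $n$,
we obtain in polynomial time a list $L_j$ of spanning subforests of $K_j$
in which every spanning subforest of $K_j$ appears up to isomorphism.

Let $Z$ be the set of vectors in $\{-n,\ldots,n\}^{\cal S}$ with at most $c$ non-zero entries.
Then $|Z|\leq(1+2n|{\cal S}|)^c\leq(1+2n^{p+1})^c$.
Let $D$ be the acyclic digraph with vertex set $[\ell]_0\times Z$ that has an arc
$$(j-1,z)\longrightarrow\big(j,\,z+\sigma_j\,t(H)\big)$$
with label $H$ and length $m(H)/2$
for every $j\in[\ell]$, $H\in L_j$, and $z\in Z$ such that $z+\sigma_j\,t(H)\in Z$.
Using a tree isomorphism test to compute ${\cal S}$ and the vectors $t(H)$,
we can construct $D$ in polynomial time.

The labels on a path from $(0,0)$ to $(\ell,0)$ in $D$ form a sparse solution,
whose size is the length of the path.
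Conversely, the balances of a sparse solution lie in $Z$, since $F_1$ and $F_2$ have order $n$.
Replacing each $H_j$ by an isomorphic member of $L_j$
changes neither the balances nor the size,
so every sparse solution yields such a path whose length is its size.
It remains to compute a longest path from $(0,0)$ to $(\ell,0)$,
which takes polynomial time because $D$ is acyclic.
\end{proof}

The theorem now follows by combining the three lemmas.

\begin{proof}[Proof of Theorem \ref{theorem1}]
Let $\Delta=\lceil 4/\epsilon\rceil$.
We may assume that $F_1$ and $F_2$ both have order exactly $n$,
because we can add isolated vertices to the input and discard those of the output.
Lemma \ref{lemma1} yields spanning subforests $F_1'$ of $F_1$ and $F_2'$ of $F_2$
whose components are bushes.
At most $2n/\Delta$ edges are deleted altogether,
and each deletion decreases $\lcs$ by at most $1$.
Apply Lemma \ref{lemma3} to $F_1'$ and $F_2'$,
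and let $F$ be the common subgraph given by the solution found.
Then $F$ is a common subgraph of $F_1$ and $F_2$, and, by Lemma \ref{lemma2},
$$m(F)\geq \lcs(F_1',F_2')-\frac{2n}{\Delta}
\geq \lcs(F_1,F_2)-\frac{4n}{\Delta}
\geq \lcs(F_1,F_2)-\epsilon n.$$
The running time is $O(n^k)$ for some $k$ that depends only on $\Delta$,
and hence only on $\epsilon$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{ahhoul}
A.V. Aho, J.E. Hopcroft, and J.D. Ullman,
The Design and Analysis of Computer Algorithms, Addison-Wesley, 1974.

\bibitem{drkrmu}
A. Droschinsky, N.M. Kriege, and P. Mutzel,
Faster algorithms for the maximum common subtree isomorphism problem,
MFCS 2016, arXiv:1602.07210.

\bibitem{epsg}
L. Epstein and J. Sgall,
Approximation schemes for scheduling on uniformly related and identical parallel machines,
Algorithmica 39 (2004) 43--57.

\bibitem{gajo}
M.R. Garey and D.S. Johnson,
Computers and Intractability: A Guide to the Theory of NP-Completeness, Freeman, 1979.

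\bibitem{grrawo}
M. Grohe, G. Rattan, and G.J. Woeginger,
Graph similarity and approximate isomorphism,
MFCS 2018, LIPIcs 117, 20:1--20:16.

\bibitem{hosh}
D.S. Hochbaum and D.B. Shmoys,
A polynomial approximation scheme for scheduling on uniform processors:
Using the dual approximation approach,
SIAM Journal on Computing 17 (1988) 539--551.

\bibitem{kuyo}
M. Kusumoto and Y. Yoshida,
Testing forest-isomorphism in the adjacency list model,
ICALP 2014, arXiv:1404.7060.

\bibitem{likr}
M. Limmer and N.M. Kriege,
On the complexity of graph edit distance in restricted graph classes,
arXiv:2607.18914.

\bibitem{rawe}
D. Rautenbach and F. Werner,
Largest common subgraph of two forests,
Journal of Graph Algorithms and Applications 30 (2026) 47--63.
Our numbering and our summary of the proof follow arXiv:2403.03696.

\end{thebibliography}

\end{document}
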